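\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\gothm}{{\mathfrak m}}
\newcommand{\gothX}{{\mathfrak X}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}
\newcommand{\lt}{{\rm lt}}
\newcommand{\reg}{{\rm reg}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\Imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
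\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{introthm}{Theorem \ref{thm main}}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\title[Deforming singular Lagrangian subvarieties]{An elementary approach to deformations of singular Lagrangian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lehn's theorem on locally trivial deformations of normal crossing Lagrangian subvarieties of irreducible symplectic manifolds. It consists of a \v Cech computation of the obstruction and an application of the maximum principle. The same proof covers all weakly normal Lagrangian subvarieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

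By a theorem of Voisin \cite{Vo92}, a Lagrangian submanifold $Y$ of an irreducible symplectic manifold $X$ survives a small deformation of $X$ precisely when the class of the deformed symplectic form restricts to zero on $Y$. Lehn \cite{Le16} extended this to subvarieties with normal crossings. We give a direct proof of his theorem, which needs less about the singularities.

Let $M=\Def(X)$ be the Kuranishi space, and let $\omega_t$ be a symplectic form on the fiber over $t\in M$, depending holomorphically on $t$. For a subvariety $i:Y\into X$, let $\Def^\lt(i)$ be the space of locally trivial deformations of the pair. Write $M_Y\subset M$ for the image of the natural map $p:\Def^\lt(i)\to M$, that is, the smallest closed complex subspace through which $p$ factors. All these spaces are germs.

\begin{introthm}
Let $i:Y\into X$ be a Lagrangian subvariety of an irreducible symplectic manifold. Assume that $Y$ has normal crossings or, more generally, is weakly normal. Let $\nu:\tY\to Y$ be a K\"ahler resolution (the normalization, if $Y$ has normal crossings), and put $j=i\circ\nu$ and
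\[
M'_Y=\{t\in M\mid j^*[\omega_t]=0\}.
\]
Then $M_Y=M'_Y$ as complex spaces, and this space is smooth with
\[
\codim_M M_Y=\rk\bigl(j^*:H^2(X,\C)\to H^2(\tY,\C)\bigr).
\]
Moreover, $\Def^\lt(i)$ is smooth and $p:\Def^\lt(i)\to M_Y$ is a submersion.
\end{introthm}

For normal crossings these are Theorems 4.3 and 3.8 of \cite{Le16}. The weakly normal case includes every normal Lagrangian subvariety, and is new as far as we know.

The proof in \cite{Le16} first shows that $Y$ is projective. It then uses Hodge theory of normal crossing varieties over Artin rings, developed in the companion paper \cite{Le15}, to apply the $T^1$-lifting principle of Ran and Kawamata. Finally it compares $M_Y$ with $M'_Y$ by means of Hodge loci, the Hodge index theorem and the weight spectral sequence. We use none of these tools. The only Hodge theory we need is the Hodge decomposition of compact K\"ahler manifolds in degrees one and two, together with the local Torelli theorem.

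The idea is to compute the obstruction rather than to show that obstruction spaces behave well under base change. The way a Hamiltonian vector field moves $Y$ depends only on the restriction of the Hamiltonian to $Y$, modulo constants. Accordingly, the obstruction to extending a deformation of $Y$ across a small extension $R\to R/(\eps)$ is a class $\xi\in H^1(Y,\sO_Y/\C)$. A short computation gives
\[
\eps\,\delta\xi=i^*[\omega],
\]
where $\delta:H^1(Y,\sO_Y/\C)\to H^2(Y,\C)$ is the connecting map. It remains to see that $\delta$ is injective and that $\ker i^*=\ker j^*$. Both facts come from one application of the maximum principle on $\tY\times_Y\tY$.

Several ingredients have precedents. The identification of infinitesimal motions of $Y$ with one-forms is basic to \cite{Vo92,Le16}. Sevenheck and van Straten \cite{SvS03} study singular Lagrangians modulo Hamiltonian vector fields by comparison with the de Rham complex. Kaledin and Verbitsky \cite{KV02} control symplectic deformations through Hamiltonian vector fields and periods, and the restricted period appears as an obstruction in the quantization problem of \cite{BGKP16}. Lemma \ref{lem descent} is a variant of the known Poincar\'e lemmas in degree one on singular spaces, cf.\ \cite{Jo14}. Lemma \ref{lem key} is an elementary substitute for two facts from mixed Hodge theory: the comparison of kernels in \cite[8.2.7]{De74}, and the surjectivity of $H^1(Y,\C)\to H^1(Y,\sO_Y)$, cf.\ \cite{DB81}. For smooth $Y$ in a fixed $X$, unobstructedness also has proofs by differential graded Lie algebras \cite{Ma07,BM15}. Recently H\"oring, Lazi\'c and Lehn \cite{HLL26} proved unobstructedness and smoothing results for certain normal crossing Lagrangians. We do not consider smoothings here.

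Section \ref{sec forms} contains the two lemmas that concern the singularities of $Y$. In section \ref{sec class} we study the class of the symplectic form and its restrictions. The obstruction is computed in section \ref{sec lifting}, and the theorem is deduced in section \ref{sec main}.

\section*{Notations and conventions}

We use the analytic topology. Throughout, $X$ is an irreducible symplectic manifold: it is compact, K\"ahler and simply connected, and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. The subvariety $Y$ is reduced, possibly reducible, and Lagrangian: it has pure dimension $\frac12\dim X$ and $\sigma$ pulls back to zero on $Y^\reg$.

We assume that $Y$ is \emph{weakly normal}. This means that a continuous function on an open subset of $Y$ is holomorphic as soon as it is holomorphic at the regular points. Normal crossing varieties have this property. Indeed, such a function $g$ on $\{y_1\cdots y_r=0\}$ is holomorphic on each branch by Riemann's extension theorem. It is therefore the restriction of the holomorphic function $\sum_{\emptyset\ne I\subset\{1,\dots,r\}}(-1)^{|I|+1}g\circ{\rm pr}_I$, where ${\rm pr}_I$ sets the coordinates indexed by $I$ to zero.

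We fix a resolution $\nu:\tY\to Y$ which is an isomorphism over $Y^\reg$, with $\tY$ compact K\"ahler and possibly disconnected. For normal crossings we take the normalization, which is smooth and immersed in $X$. In general we take a projective resolution, which exists by Hironaka's theorem.

Let $\tOm^k_Y$ be the quotient of $\Omega^k_X$ by the forms that pull back to zero on $Y^\reg$, and write $\alpha|_Y$ for the class of a form $\alpha$. Then $\tOm_Y^0=\sO_Y$, and $\nu^*$ is injective on $\tOm_Y^k$. A holomorphic function on a reduced complex space is locally constant if its differential vanishes on the regular locus.

The \v Cech differential is $(\delta f)_{abc}=f_{bc}-f_{ac}+f_{ab}$. As our spaces are compact, a cochain that lifts locally along a map of sheaves lifts after the cover is refined. Such refinements will be made without mention.

\section{One-forms on weakly normal subvarieties}\label{sec forms}

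Let $Z$ be the compact complex space $\tY\times_Y\tY$ with its reduced structure, and let $p_1,p_2:Z\to\tY$ be the projections.

\begin{lemma}\label{lem descent}
Let $U\subset Y$ be open, and let $\beta$ be a closed holomorphic one-form on $\nu^{-1}(U)$ with $p_1^*\beta=p_2^*\beta$ on the part of $Z^\reg$ over $U$. Then locally on $U$ we have $\beta=\nu^*dg$ with $g\in\sO_Y$. In particular, closed sections of $\tOm^1_Y$ are locally exact.
\end{lemma}

\begin{proof}
Let $y\in U$ and $F=\nu^{-1}(y)$. If $G$ and $G'$ are local primitives of $\beta$, then $G\circ p_1-G'\circ p_2$ is locally constant on $Z$ wherever it is defined. Restricting to $F\times\{x\}$ for some $x\in F$, we see that local primitives are locally constant on $F$. So at each point of $F$ there is a unique germ of a primitive vanishing on $F$, and these germs define a primitive $G$ near $F$.

The function $G\circ p_1-G\circ p_2$ is locally constant and vanishes on $F\times F$, hence near $F\times F$. By properness, $G$ is defined and constant on all fibers of $\nu$ over some neighborhood of $y$. Thus $G=g\circ\nu$, where $g$ is continuous, and holomorphic on $Y^\reg$. By weak normality $g$ is holomorphic.

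The last assertion follows because $j\circ p_1=j\circ p_2$.
\end{proof}

We also write $\delta:H^1(Y,\sO_Y/\C)\to H^2(Y,\C)$ for the connecting map. Its image is the kernel of $H^2(Y,\C)\to H^2(Y,\sO_Y)$.

\begin{lemma}\label{lem key}
Let $\xi\in H^1(Y,\sO_Y/\C)$. If $\delta\xi$ is real and $\nu^*\delta\xi=0$, then $\xi=0$. In particular, $\delta$ is injective.
\end{lemma}

\begin{proof}
Represent $\xi$ by functions $f_{ab}\in\sO_Y(U_{ab})$, so that the locally constant cocycle $\delta f$ represents $\delta\xi$. After adding a locally constant cochain to $f$, we may assume that $\delta f$ is real. Then $\Imag\nu^*f$ is a cocycle in the sheaf $\sP$ of real pluriharmonic functions on $\tY$. Consider the sequence
\[
0\to\R\to\sO_\tY\xrightarrow{\ \Imag\ }\sP\to0 .
\]
By the Hodge decomposition $H^1(\tY,\R)\to H^1(\tY,\sO_\tY)$ is surjective, so $H^1(\tY,\sP)\to H^2(\tY,\R)$ is injective. This map sends the class of $\Imag\nu^*f$ to $\nu^*\delta\xi=0$. A one-cocycle with trivial class is a coboundary on the cover on which it is given. Hence
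\[
\Imag\nu^*f_{ab}=u_b-u_a\qquad\text{with } u_a\in\sP(\nu^{-1}U_a).
\]

Since $\nu\circ p_1=\nu\circ p_2$, the functions $u_a\circ p_1-u_a\circ p_2$ glue to a function on $Z$. Locally it is the imaginary part of a holomorphic function. As $Z$ is compact, it is locally constant by the maximum principle. Therefore Lemma \ref{lem descent} applies to the closed holomorphic forms $2\sqrt{-1}\,\partial u_a$, and we can write them as $\nu^*dg_a$ with $g_a\in\sO_Y(U_a)$. Applying $2\sqrt{-1}\,\partial$ to the displayed equation gives $df_{ab}=dg_b-dg_a$. This says that $\xi=0$.
\end{proof}

\section{The class of the symplectic form}\label{sec class}

\subsection{Deformation spaces}\label{subsec setup}
We use the following standard facts. The Kuranishi family $\gothX\to M$ of $X$ is universal and $M$ is smooth \cite{Bo78,Ti87,To89}. The form $\sigma$ extends to a closed relative symplectic form $\omega$. The differential at $0$ of the map $t\mapsto[\omega_t]\in H^2(X,\C)$ takes values in $\C[\sigma]\oplus H^{1,1}(X)$, and its $(1,1)$-component is an isomorphism $T_0M\to H^{1,1}(X)$. This is the local Torelli theorem \cite[\S 8]{Be83}.

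Let $R$ be a local Artin $\C$-algebra with maximal ideal $\gothm$. An $R$-point of $M$ gives a deformation $\sX$ of $X$ over $R$, with a closed relative two-form which we still call $\omega$. All forms on $\sX$ will be relative to $R$. A subspace $\sY\subset\sX$ is a \emph{locally trivial deformation} of $Y$ if there are local isomorphisms $\sO_\sX\cong\sO_X\otimes R$ of $R$-algebras, equal to the identity modulo $\gothm$, which carry the ideal of $\sY$ to $\sI_Y\otimes R$. We call them \emph{trivializations}. The germ $\Def^\lt(i)$ exists by \cite{FK87}, and its $R$-points are the $R$-points of $M$ together with such a subspace $\sY$.

In a trivialization, a form $\alpha$ on $\sX$ restricts to a section $\alpha|_\sY$ of $\tOm^k_Y\otimes R$. We say that $\alpha$ \emph{vanishes on} $\sY$ if this section is zero. This can be tested over $Y^\reg$ and does not depend on the trivialization.

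By the relative Poincar\'e lemma we can choose one-forms $\theta_a$ and functions $h_{ab}$, on an open cover of $\sX$, with
\begin{equation}\label{eq zigzag}
d\theta_a=\omega,\qquad dh_{ab}=\theta_b-\theta_a .
\end{equation}
The cocycle $\delta h$ is locally constant. Up to a universal sign, which we suppress, it represents the de Rham class $[\omega]\in H^2(X,\C)\otimes R$. This construction commutes with base change, so $[\omega]$ is the value of the map $t\mapsto[\omega_t]$ at the given $R$-point of $M$.

\begin{lemma}\label{lem adapted}
Let $A$ be a nonzero quotient of $R$, and let $\sY_A\subset\sX_A=\sX\otimes_RA$ be a locally trivial deformation of $Y$ on which $\omega$ vanishes. Then the $\theta_a$ and $h_{ab}$ in \eqref{eq zigzag} can be chosen to vanish on $\sY_A$.
\end{lemma}

\begin{proof}
In a trivialization, $\theta_a|_{\sY_A}$ is a closed section of $\tOm^1_Y\otimes A$. By Lemma \ref{lem descent} it is locally the differential of a function. Extend this function to $\sX$ and subtract its differential from $\theta_a$. Now a local primitive of $\theta_b-\theta_a$ is locally constant on $\sY_A$, and we make it vanish there by subtracting an element of $R$.
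\end{proof}

\subsection{Restriction of cohomology classes}
The Lagrangian condition gives $j^*\sigma=0$, and hence $j^*\bar\sigma=0$. As $j^*$ respects the Hodge decompositions, its image on $H^2(X,\C)$ satisfies
\begin{equation}\label{eq type}
\img j^*=j^*H^{1,1}(X)\subset H^{1,1}(\tY).
\end{equation}
We regard $M'_Y$ as the fiber over $0$ of the holomorphic map
\[
\Phi:M\to\img j^*,\qquad t\mapsto j^*[\omega_t].
\]

\begin{lemma}\label{lem smooth}
The space $M'_Y$ is smooth of codimension $\rk j^*$ in $M$.
\end{lemma}

\begin{proof}
By \eqref{eq type} and the local Torelli theorem, $\Phi$ is a submersion at $0$.
\end{proof}

\begin{lemma}\label{lem kernels}
The maps $i^*$ and $j^*$ have the same kernel on $H^2(X,\C)$.
\end{lemma}

\begin{proof}
Clearly $\ker i^*\subset\ker j^*$. The space $\ker j^*$ is spanned by $[\sigma]$, $[\bar\sigma]$ and real classes of type $(1,1)$. Lemma \ref{lem adapted} with $R=A=\C$ gives $i^*[\sigma]=0$, and so $i^*[\bar\sigma]=0$. A real $(1,1)$-class $\alpha\in\ker j^*$ maps to zero in $H^2(X,\sO_X)$, hence $i^*\alpha$ maps to zero in $H^2(Y,\sO_Y)$. Thus $i^*\alpha=\delta\xi$ for some $\xi$, and $\xi=0$ by Lemma \ref{lem key}.
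\end{proof}

\section{Lifting along small extensions}\label{sec lifting}

Let $R\to A=R/(\eps)$ be a small extension, so that $\eps\ne0$ and $\eps\gothm=0$. Fix an $R$-point of $M$, with associated pair $(\sX,\omega)$, and a locally trivial deformation $\sY_A\subset\sX_A$ of $Y$. A \emph{lift} over an open set $U\subset X$ is a locally trivial deformation $\sY\subset\sX|_U$ that reduces to $\sY_A|_U$.

A holomorphic vector field $v$ on $U$ defines an automorphism of $\sX|_U$, which acts on forms by $\alpha\mapsto\alpha+\eps L_v\alpha^0$. Here $\alpha^0$ is the reduction of $\alpha$ modulo $\gothm$. We denote the image of a lift $\sY$ under this automorphism by $\sY+\eps v$. This defines an action of the additive group of vector fields on lifts.

If a form $\alpha$ vanishes on $\sY_A$ and $\sY$ is a lift, then
\[
\alpha|_\sY=\eps\, r_\sY(\alpha)
\]
for a unique section $r_\sY(\alpha)$ of $\tOm_Y^k$. It is independent of the trivialization, because $\eps\gothm=0$. The operator $r_\sY$ commutes with $d$, and pulling back by the automorphism above gives
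\begin{equation}\label{eq move}
r_{\sY+\eps v}(\alpha)=r_\sY(\alpha)+(L_v\alpha^0)|_Y .
\end{equation}

\begin{lemma}\label{lem lifts}
Lifts exist locally, and any two are locally of the form $\sY$ and $\sY+\eps v$. We have $\sY+\eps v=\sY$ if and only if $v$ is tangent to $Y^\reg$, and this holds if and only if $(\iota_v\sigma)|_Y=0$.
\end{lemma}

\begin{proof}
By lifting coordinate functions, a trivialization of $(\sX_A,\sY_A)$ extends locally to an isomorphism $\sO_\sX\cong\sO_X\otimes R$. The ideal $\sI_Y\otimes R$ then defines a lift.

Take trivializations of two lifts. Modulo $\eps$ they differ by an automorphism of $\sO_X\otimes A$ preserving $\sI_Y\otimes A$. Its logarithm is a combination, with coefficients in $\gothm A$, of vector fields preserving $\sI_Y$. Lifting the coefficients to $\gothm$ and exponentiating, we lift the automorphism to one that preserves $\sI_Y\otimes R$. So we may assume that the trivializations agree modulo $\eps$. They then differ by the automorphism attached to a vector field $v$.

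That automorphism preserves $\sY$ if and only if $v(\sI_Y)\subset\sI_Y$. Since $Y$ is reduced, this means that $v$ is tangent to $Y^\reg$. The last equivalence holds because each tangent space of $Y^\reg$ is its own $\sigma$-orthogonal.
\end{proof}

\begin{proposition}\label{prop lifting}
Assume that $\omega$ vanishes on $\sY_A$. Then a lift over $X$ exists if and only if $j^*[\omega]=0$ in $H^2(\tY,\C)\otimes R$. Moreover, $\omega$ vanishes on every such lift.
\end{proposition}

\begin{proof}
Choose $\theta_a$ and $h_{ab}$ as in Lemma \ref{lem adapted}. Choose lifts $\sY_a$ over $U_a$ and vector fields $v_{ab}$ with $\sY_b=\sY_a+\eps v_{ab}$ on $U_{ab}$. Write $r_a=r_{\sY_a}$, and define one-forms and functions on $Y$ by
\[
\beta_a=r_a(\theta_a),\qquad f_{ab}=r_a(h_{ab})+\theta^0_b(v_{ab})|_Y .
\]
We apply \eqref{eq move} twice. For $\alpha=\theta_b$, Cartan's formula gives
\[
\beta_b=r_a(\theta_b)+\bigl(d(\theta_b^0(v_{ab}))+\iota_{v_{ab}}\sigma\bigr)|_Y .
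\]
Since $r_a(\theta_b)=\beta_a+d\,r_a(h_{ab})$, this reads
\begin{equation}\label{eq first}
\beta_b-\beta_a=df_{ab}+(\iota_{v_{ab}}\sigma)|_Y .
\end{equation}
For $\alpha=h_{bc}$ we get $r_b(h_{bc})=r_a(h_{bc})+(\theta_c^0-\theta_b^0)(v_{ab})|_Y$, and therefore
\[
(\delta f)_{abc}=r_a\bigl((\delta h)_{abc}\bigr)+\theta^0_c(v_{ab}+v_{bc}-v_{ac})|_Y .
\]
The last term is zero, because $v_{ab}+v_{bc}-v_{ac}$ is tangent to $Y^\reg$ by Lemma \ref{lem lifts} and $\theta_c^0|_Y=0$. Hence $\eps\,\delta f=(\delta h)|_Y$. In particular $\delta f$ is locally constant, so $f$ defines a class $\xi\in H^1(Y,\sO_Y/\C)$, and
\begin{equation}\label{eq obstruction}
\eps\,\delta\xi=i^*[\omega]\qquad\text{in } H^2(Y,\C)\otimes R .
\end{equation}

Suppose that $j^*[\omega]=0$. Then $i^*[\omega]=0$ by Lemma \ref{lem kernels}, so $\xi=0$ by \eqref{eq obstruction} and Lemma \ref{lem key}. Write $df_{ab}=dg_b-dg_a$ with $g_a\in\sO_Y(U_a\cap Y)$. As $\sigma$ is non-degenerate, there are vector fields $w_a$ with $(\iota_{w_a}\sigma)|_Y=dg_a-\beta_a$. By \eqref{eq first}, the contraction of $\sigma$ with $v_{ab}+w_b-w_a$ vanishes on $Y$. By Lemma \ref{lem lifts}, the lifts $\sY_a+\eps w_a$ agree on overlaps. They glue to a lift over $X$.

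Conversely, let $\sY$ be a lift over $X$ and put $\eta=r_\sY(\omega)$. We may take $\sY_a=\sY|_{U_a}$ and $v_{ab}=0$. Then $d\beta_a=\eta$ and $df_{ab}=\beta_b-\beta_a$, so $\nu^*\delta f$ represents the class of the holomorphic two-form $\nu^*\eta$. Now \eqref{eq obstruction} gives
\[
\eps\,[\nu^*\eta]=j^*[\omega].
\]
The left side lies in $H^{2,0}(\tY)\otimes R$, and the right side lies in $H^{1,1}(\tY)\otimes R$ by \eqref{eq type}. So both are zero. A holomorphic form with zero class on a compact K\"ahler manifold is zero, whence $\omega|_\sY=\eps\eta=0$.
\end{proof}

\section{The main theorem}\label{sec main}

\begin{theorem}\label{thm main}
Let $Y$ be a weakly normal Lagrangian subvariety of an irreducible symplectic manifold $X$, for instance one with normal crossings. Then $M_Y=M'_Y$, and this space is smooth of codimension
\[
\rk\bigl(j^*:H^2(X,\C)\to H^2(\tY,\C)\bigr)
\]
in $M$. The space $\Def^\lt(i)$ is smooth, and $p:\Def^\lt(i)\to M_Y$ is a submersion.
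\end{theorem}

\begin{proof}
For every $R$-point $\sY\subset\sX$ of $\Def^\lt(i)$, the form $\omega$ vanishes on $\sY$ and $j^*[\omega]=0$. This is clear for $R=\C$, and follows in general from Proposition \ref{prop lifting} by induction on the length of $R$. So $\Phi\circ p$ vanishes modulo every power of the maximal ideal of $\Def^\lt(i)$. By Krull's intersection theorem it is zero, and $p$ factors through $M'_Y$.

Now let $R\to A$ be a small extension, and take an $A$-point of $\Def^\lt(i)$. By Lemma \ref{lem smooth} its image in $M'_Y$ extends to an $R$-point of $M'_Y$. By Proposition \ref{prop lifting}, every such extension comes from an $R$-point of $\Def^\lt(i)$ extending the given $A$-point. Hence $\Def^\lt(i)$ is smooth by the infinitesimal lifting criterion. The case $A=\C$, $R=\C[\eps]/(\eps^2)$ shows that $p:\Def^\lt(i)\to M'_Y$ is a submersion. Its image $M_Y$ is therefore $M'_Y$, whose codimension is given by Lemma \ref{lem smooth}.
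\end{proof}

We also recover the description of $M_Y$ by periods in \cite[Corollary 4.4]{Le16}.

\begin{corollary}
Let $Q\subset\P(H^2(X,\C))$ be the period domain and $K=\ker j^*$. Then the period map takes $M_Y$ isomorphically onto the germ of $Q\cap\P(K)$ at the period of $X$.
\end{corollary}

\begin{proof}
The period map $M\to Q$ is a local isomorphism \cite[\S 8]{Be83}, and $M'_Y$ is by definition the preimage of $\P(K)$.
\end{proof}

\begin{remark}
Weak normality was used only to conclude that the function $g$ in Lemma \ref{lem descent} is holomorphic. It cannot be dropped: there are cuspidal fibers $Y$ of elliptic K3 surfaces with $M_Y\ne M'_Y$, see \cite[Example 5.8]{Le16}.
\end{remark}

\end{document}
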